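# The paraxial diffusion limit in three-dimensional waveguides with random boundaries: optimal rate and full range of validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a beam in a three-dimensional waveguide with a random top boundary. Borcea and Garnier obtained a system of Itô–Schrödinger equations for the mode amplitudes when the beam width and the correlation length are both of order $1/\varepsilon$. We derive this system from the exact wave equation, with no forward scattering approximation and no discarded terms, for every range correlation length $1\ll\ell\ll\varepsilon^{-2}$. The error in smooth statistics of the amplitudes is $O(\ell^{-1}+\varepsilon\ell^{1/2})$, and both terms are optimal. For fixed $\ell$ we prove convergence to a different limit, a two-point boundary value problem that couples the forward and backward going modes.

## 1. Introduction

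We consider sound in a layer with a flat rigid bottom and a random pressure release top. The wave speed and the mean depth are set to one. The pressure solves

$$(\partial_x^2+\partial_y^2+\partial_z^2-\partial_t^2)p=f^\varepsilon(t,x,y)\,\delta(z),\qquad 0<y<T(x,z),\qquad \partial_yp|_{y=0}=p|_{y=T}=0. \tag{1.1}$$

The source emits a beam of width $1/\varepsilon$, which we follow to ranges $z$ of order $\varepsilon^{-2}$. The boundary has correlation length $1/\varepsilon$ in the cross-range $x$ and $\ell$ in the range $z$.

Borcea and Garnier [6] introduced this problem with $\ell=1/\varepsilon$. Their main result is that the mode amplitudes converge to solutions of Itô–Schrödinger equations driven by one Brownian field. The derivation drops the higher-order terms of the transformed wave operator and then invokes limit theorems for ordinary differential equations. It gives no error bound.

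In open media, the joint paraxial and white-noise limit was obtained in [2] for layered media, and in [11] for the analogue of $\ell=1/\varepsilon$. Gomez and Pinaud [12] treated long-range correlations, with control of the backscattered and evanescent waves. These works give convergence in law without a rate. If the paraxial equation is taken as the starting point, the white-noise limit is known [8, 9], with a rate for the moments in Gaussian media [3]. For $\ell$ of order one, the closest works are [1], on two-dimensional waveguides, and [10], on moments of the reflection operator in open media.

Our goal is to cover all $1\le\ell\le\varepsilon^{-2}$, starting from (1.1) and assuming no more about the random boundary than [6] does. We prove the following.

1. For $\ell\gg1$, the exact field is close to a paraxial field in the same realization of the waveguide.
2. Its statistics differ from those of the Itô–Schrödinger system by $O(\ell^{-1}+\varepsilon\ell^{1/2})$, and this is sharp. In the scaling of [6] the optimal rate is $\varepsilon^{1/2}$.
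3. For fixed $\ell$, the amplitudes converge to the unique solution of a stochastic two-point problem with backscattering.

The method avoids estimating the exact two-point problem in range, whose solution depends on the whole boundary. We build approximate solutions from initial value problems, to which mixing estimates apply, and control the error by the self-adjointness of the exact operator.

Section 2 formulates the problem and section 3 states the results. Section 4 reduces the wave equation to a coupled mode system. The theorems are proved in sections 5 and 6, and their optimality in section 7. Section 8 is a summary. Two probabilistic tools are proved in the appendices.

## 2. Wave propagation in random waveguides

### 2.1. Scaling

Let $\varepsilon$ be small and $1\le\ell\le\varepsilon^{-2}$. Set

$$\sigma=\varepsilon\ell^{-1/2},\quad \theta=\varepsilon^2\ell,\quad \rho=\varepsilon^{1/2}\ell^{-1/4},\qquad X=\varepsilon x,\quad Z=\varepsilon^2z,\quad \zeta=z/\ell=Z/\theta .$$

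Note that $\sigma\le\varepsilon\le\rho\le\ell^{-1}+\theta^{1/2}$.

Let $\mu(X,\zeta)$ be a real, centered, stationary $C^1$ field, with $\mu,\mu_X,\mu_{XX},\mu_\zeta$ bounded by a constant. We assume that it is $\varphi$-mixing in $\zeta$. That is, $|\mathbb P(B|A)-\mathbb P(B)|\le\varphi(t)$ whenever $A$ is determined by $\mu$ before $\zeta$ and $B$ by $\mu$ after $\zeta+t$. Here $\varphi$ is nonincreasing and $\int_0^\infty\varphi^{1/2}<\infty$, so also $\int_0^\infty t\varphi(t)\,dt<\infty$. These hypotheses follow from those of [6]. We write

$$R(X,\zeta)=\mathbb E[\mu(X,\zeta)\mu(0,0)],\qquad R_k(X)=\int R(X,\zeta)e^{ik\zeta}d\zeta .$$

The boundary is

$$T=1+\sigma\nu(X,\zeta),\qquad \nu=\vartheta(\zeta)\mu,\qquad \vartheta(\zeta)=\max\{0,\min\{1,\zeta,L/\theta-\zeta\}\}.$$

As in [6], the fluctuations occupy the slab $S=\{X\in\mathbb R,\ 0<Z<L\}$. The ramp $\vartheta$ keeps the boundary continuous.

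### 2.2. Change of coordinates

We take the Laplace transform in time, at the complex frequency

$$\omega_\varepsilon=\omega+i\varepsilon^2\lambda,\qquad \gamma=\operatorname{Re}\lambda\in(0,1].$$

This corresponds to observation times of order $\varepsilon^{-2}$. No absorption is added to (1.1), and $\lambda$ disappears from Corollary 3.2 below.

Constants $C$ do not depend on $\varepsilon,\ell,\lambda$. Constants $C_\lambda$ may in addition grow polynomially in $|\lambda|$ and $1/\gamma$. We write $\xi=\mathcal O(r)$ if $(\mathbb E|\xi|^p)^{1/p}\le C_\lambda r$ for each finite $p$.

The substitution $p=T^{-1/2}P(x,\eta,z)$, with $\eta=y/T$, is unitary. It turns the negative Laplacian into the self-adjoint operator $H\ge1$ with quadratic form

$$\int|\nabla P-g\mathsf DP|^2+T^{-2}|\partial_\eta P|^2,\qquad \nabla=(\partial_x,\partial_z),\quad g=\nabla\log T,\quad \mathsf D=\eta\partial_\eta+\tfrac12 .$$

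The form domain is $V=\{P\in H^1(\mathbb R^2\times(0,1)):P|_{\eta=1}=0\}$. The operator $\mathsf D$ is antisymmetric on $V$, and $|g|\le C\sigma(\ell^{-1}+\varepsilon)$. For a source profile $f(X,y)\in H^4(\mathbb R;L^2(0,1))$, the exact field is the solution $P\in V$ of

$$(H-\omega_\varepsilon^2)P=-f(X,\eta)\,\delta(z). \tag{2.1}$$

Let $\|\cdot\|_0,\|\cdot\|_1,\|\cdot\|_{-1}$ be the norms of $L^2,V,V'$ for the measure $dX\,dZ\,d\eta$, with derivatives taken in $(x,z,\eta)$. The spectral theorem gives

$$\|(H-\omega_\varepsilon^2)^{-1}\|_{V'\to V}\le C\sup_{s\ge1}\frac{s}{|s-\omega_\varepsilon^2|}\le C_\lambda\varepsilon^{-2}. \tag{2.2}$$

The trace theorem gives

$$\|F(X,\eta)\delta(z-z_0)\|_{-1}\le C\varepsilon\|F\|_{L^2},\qquad \|P|_{z=z_0}\|_{L^2(dX\,d\eta)}\le C\varepsilon^{-1}\|P\|_1. \tag{2.3}$$

### 2.3. Wave decomposition

Let $m_j=\pi(j-\frac12)$, $\phi_j=\sqrt2\cos(m_j\eta)$ and $q_j=\phi_j'(1)$, so that $q_j^2=2m_j^2$. Fix $\omega\in(m_N,m_{N+1})$ and put $\beta_j=(\omega^2-m_j^2)^{1/2}$ for $j\le N$. Let $\Pi$ be the projection on $\phi_1,\dots,\phi_N$, and $\Pi^\perp=1-\Pi$.

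We index the propagating waves by $\alpha\in\{\pm1,\dots,\pm N\}$, with $\beta_{-j}=-\beta_j$, $q_{-j}=q_j$ and $\phi_{-j}=\phi_j$. With $P_j=\int_0^1P\phi_j\,d\eta$, the exact amplitudes and their incoming values are

$$a^\varepsilon_\alpha=\frac12\Big(P_{|\alpha|}+\frac{\partial_zP_{|\alpha|}}{i\beta_\alpha}\Big)e^{-i\beta_\alpha z},\qquad a_j^{\rm in}=\frac1{2i\beta_j}\int_0^1f\phi_j\,d\eta . \tag{2.4}$$

The subscripts $+$ and $-$ denote the forward and backward parts of a vector. We write $\|\cdot\|$ for the norm of $L^2(dX)$ and $\|\cdot\|_S$ for that of $L^2(S)$.

## 3. The limit process

### 3.1. The paraxial approximation

Let $a^\circ_{-j}=0$, and let $a_j^\circ$ solve

$$(2i\beta_j\partial_Z+\partial_X^2)a_j^\circ=-2m_j^2\,\theta^{-1/2}\nu(X,Z/\theta)\,a_j^\circ,\qquad a_j^\circ(0)=a_j^{\rm in}.$$

Let $\Lambda$ multiply the $j$-th component by $\Lambda_j=e^{-\lambda\omega Z/\beta_j}$. This is the Laplace transform of the travel time delay.

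**Theorem 3.1.** *Uniformly in $1\le\ell\le\varepsilon^{-2}$,*

$$\|a^\varepsilon-\Lambda a^\circ\|_S=\mathcal O(\ell^{-1}+\rho),\qquad \|\Pi^\perp P\|_0=\mathcal O(\varepsilon).$$

*Moreover, at each fixed range $Z_0\in[0,L]$, for $j\le N$ and $\psi\in H^4(\mathbb R)$,*

$$\int\psi(X)\big(e^{-i\beta_jz}P_j-\Lambda_ja_j^\circ\big)\big|_{Z=Z_0}\,dX=\mathcal O(\ell^{-1}+\rho). \tag{3.1}$$

**Corollary 3.2.** *Let $f^\varepsilon=e^{-i\omega t}\Theta(\varepsilon^2t)f(\varepsilon x,y)$ with $\Theta\in C_c^\infty(0,\infty)$. Let $P(t)$ be the causal solution of (1.1) in the flattened coordinates. For every $\tau_0$, the $p$-th moment norms of*

$$\sup_{0\le t\le\tau_0/\varepsilon^2}\Big\|P(t)-\sum_{j=1}^N\Theta\Big(\varepsilon^2t-\frac{\omega Z}{\beta_j}\Big)a_j^\circ\,\phi_j\,e^{i\beta_jz-i\omega t}\Big\|_{L^2(S\times(0,1))}$$

*are at most $C(\ell^{-1}+\rho)$, for all finite $p$.*

### 3.2. The diffusion limit

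Let $\mathcal B_0$ be the real Brownian field with covariance $\min(Z,Z')R_0(X-X')$. Let $\mathsf a_{-j}=0$ and

$$d\mathsf a_j=\Big[\frac{i}{2\beta_j}\partial_X^2-\frac{m_j^4R_0(0)}{2\beta_j^2}\Big]\mathsf a_j\,dZ+\frac{im_j^2}{\beta_j}\mathsf a_j\,d\mathcal B_0,\qquad \mathsf a_j(0)=a_j^{\rm in}. \tag{3.2}$$

Up to the sign of $\mathcal B_0$, this is the system of [6].

We call a real functional on a Hilbert space *smooth* if it is $C^3$ and it grows at most polynomially, together with its first three derivatives. This class includes the statistical moments. It also determines convergence in law, since it approximates indicators of finite unions of balls.

**Theorem 3.3.** *For every smooth $F$ on $L^2(S;\mathbb C^{2N})$,*

$$|\mathbb EF(a^\varepsilon)-\mathbb EF(\Lambda\mathsf a)|\le C_\lambda\big(\ell^{-1}+\varepsilon\ell^{1/2}\big). \tag{3.3}$$

*The same bound holds for smooth functions of finitely many projections $\int\psi\, e^{-i\beta_jz}P_j\,dX$ at a fixed range. In particular, $a^\varepsilon\to\Lambda\mathsf a$ in law whenever $1\ll\ell\ll\varepsilon^{-2}$.*

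### 3.3. Fluctuations on the scale of the wavelength

For a real diagonal matrix $\mathsf s=\operatorname{diag}(\mathsf s_j)$, consider the coupled mode system

$$\partial_Za=\mathcal Ga+\theta^{-1/2}\nu\,\mathsf M(z)a, \tag{3.4}$$

$$\mathcal G=\operatorname{diag}\frac{i}{2\beta_\alpha}\Big(\partial_X^2+2i\omega\lambda-\frac{\mathsf s_{|\alpha|}}\ell\Big),\qquad \mathsf M_{\alpha\alpha'}(z)=\frac{iq_\alpha q_{\alpha'}}{2\beta_\alpha}e^{i(\beta_{\alpha'}-\beta_\alpha)z}.$$

Now fix $\ell$ and write $\mathsf M(\ell\zeta)=\sum_k\mathsf M_ke^{ik\zeta}$, a finite sum. Let $\mathcal B_k$, $k\ge0$, be independent Brownian fields, circular complex for $k>0$. They satisfy $\mathcal B_{-k}=\overline{\mathcal B_k}$ and

$$\mathbb E\big[\mathcal B_k(X,Z)\overline{\mathcal B_k(X',Z')}\big]=\min(Z,Z')R_k(X-X').$$

The limit equation is

$$d\mathsf c=(\mathcal G+\mathsf M_\star)\mathsf c\,dZ+\sum_k\mathsf M_k\mathsf c\,d\mathcal B_k,\qquad \mathsf M_\star=\sum_k\Big(\int_0^\infty R(0,t)e^{ikt}dt\Big)\mathsf M_k\mathsf M_{-k}. \tag{3.5}$$

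The constants in $\mathcal G$ are

$$\mathsf s_j=R(0,0)\Big[3m_j^2+\sum_{l\le N}(m_l^2-m_j^2)\mathsf D_{lj}^2\Big]+\sum_{l>N}\mathsf D_{lj}^2\int k^2\Big[1-\frac{(k+2\beta_j)^2}{(k+\beta_j)^2+m_l^2-\omega^2}\Big]\varrho(dk), \tag{3.6}$$

where $\mathsf D_{lj}=\int_0^1\phi_l\mathsf D\phi_j\,d\eta$ and $R(0,z/\ell)=\int e^{ikz}\varrho(dk)$. The last sum is the phase shift due to the evanescent modes; compare [1].

The boundary conditions are $\mathsf c_+(0)=a^{\rm in}$ and $\mathsf c_-(L)=0$. The solution is therefore not adapted, and it must be defined. We measure the boundary defect by

$$\mathsf d(a)^2=\|a_+(0)-a^{\rm in}\|^2+\|a_-(L)\|^2 .$$

Choose $e^1,e^2,\ldots\in H^2(\mathbb R;\mathbb C^{2N})$ with dense span in $L^2$. Let $\mathsf c^i$ be the Itô solution of (3.5) with $\mathsf c^i(0)=e^i$. A *solution of the two-point problem* is an almost sure limit in $L^2(S)$ of finite linear combinations of the $\mathsf c^i$, with random coefficients, whose defects tend to zero.

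**Theorem 3.4.** *Fix $\ell\ge1$ and $\lambda$. The two-point problem has an almost surely unique solution $\mathsf c$, which does not depend on the choice of the $e^i$. As $\varepsilon\to0$, $a^\varepsilon\to\mathsf c$ in law in $L^2(S;\mathbb C^{2N})$.*

### 3.4. Optimality

**Proposition 3.5.** *Fix $\lambda$ and assume $a_1^{\rm in}\ne0$. In each of the following cases there are a linear $F$ and a constant $c>0$ for which the left side of (3.3) has the stated lower bound.*

*(a) For a suitable $\mu$, it is eventually at least $c\,\varepsilon\ell^{1/2}$ when $\varepsilon^{-2/3}\ll\ell\ll\varepsilon^{-2}$.*

*(b) For $N=1$ and every $\mu\not\equiv0$, its limit as $\varepsilon\to0$ is at least $c/\ell$, for all large fixed $\ell$.*

## 4. Reduction to the coupled mode system

This section is deterministic. We may assume $|\lambda|\le1/\varepsilon$. Otherwise Theorem 3.1 follows from (2.2) and (2.3), because $C_\lambda$ absorbs any power of $1/\varepsilon$.

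### 4.1. The evanescent modes

Identify the range of $\Pi$ with $\mathbb C^N$, and let $m=\operatorname{diag}(m_j)$. Put

$$\mathsf A=\Pi\mathsf D\Pi,\qquad \mathsf E=\Pi^\perp\mathsf D\Pi,\qquad \mathsf O=e^{\mathsf A\log T}.$$

The matrix $\mathsf O$ is orthogonal. Write $P=\mathsf Ou+w$ with $w=\Pi^\perp P$. We have

$$(\nabla-g\mathsf D)\mathsf Ou=\mathsf O\nabla u-g\mathsf E\mathsf Ou,$$

and the two terms on the right are orthogonal. In the unknowns $(u,w)$, the operator $H-\omega_\varepsilon^2$ therefore has diagonal blocks $\mathcal K_\parallel,\mathcal K_\perp$ and off-diagonal blocks $\mathcal C,\mathcal C^*$, where

$$\mathcal K_\parallel=-\nabla^2-\omega_\varepsilon^2+T^{-2}\mathsf O^Tm^2\mathsf O+|g|^2\mathsf O^T\mathsf E^T\mathsf E\mathsf O,$$

$$\mathcal Cu=g\cdot\mathsf E\mathsf O\nabla u+\nabla\cdot(g\mathsf E\mathsf Ou)+O(|g|^2)u .$$

As a map into $V'$, $\mathcal C$ has norm at most $C\|g\|_\infty$. The block $\mathcal K_\perp$ is uniformly coercive, because $\omega<m_{N+1}$.

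Since $(\mathsf D\phi_j)''=-m_j^2\mathsf D\phi_j-2m_j^2\phi_j$, Green's formula gives $[m^2,\mathsf A]-2m^2=-qq^T$. Hence

$$T^{-2}\mathsf O^Tm^2\mathsf O=m^2-\sigma\nu\,qq^T+\sigma^2\nu^2\mathsf W+O(\sigma^3),$$

where $\mathsf W$ is a constant matrix and $\mathsf W_{jj}$ is the first bracket in (3.6).

Eliminating $w$ gives

$$\mathcal Fu=-\Pi f\,\delta(z)+r_0,\qquad \|w\|_1\le C(\sigma\|u\|_1+\varepsilon), \tag{4.1}$$

where $r_0=\mathcal C^*\mathcal K_\perp^{-1}(\Pi^\perp f\,\delta(z))$ and

$$\mathcal F=\mathcal K_\parallel-\mathcal C^*\mathcal K_\perp^{-1}\mathcal C=-\nabla^2-\beta^2-2i\omega\lambda\varepsilon^2-\sigma\nu\,qq^T+\sigma^2\mathcal N+\lambda^2\varepsilon^4 . \tag{4.2}$$

The operator $\mathcal N$ defined by (4.2) is uniformly bounded from $H^1$ to $H^{-1}$, and $\mathcal Nu$ depends only on $u|_S$. Since $\mathcal F^{-1}$ is a block of the full resolvent, (2.2) and (2.3) give

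$$\|\mathcal F^{-1}\|_{H^{-1}\to H^1}\le C_\lambda\varepsilon^{-2},\qquad \|r_0\|_{-1}\le C\varepsilon^2(\ell^{-1}+\varepsilon). \tag{4.3}$$

### 4.2. Approximate solutions

Let $\mathcal Ea=\sum_\alpha a_\alpha e^{i\beta_\alpha z}\phi_\alpha$. Let $\Pi_K$ be the Fourier projection in $X$ on $|\kappa|\le K$, where $K^2=\rho/\varepsilon^2$. Set

$$\mathcal M(a)=1+\|a(0)\|_{H^2}+\|a(L)\|_{H^2}+\|a\|_{L^2(0,L;H^2)} .$$

**Lemma 4.1.** *Let $a$ be any solution of (3.4) on $[0,L]$ with $a(0)\in H^2$. There is a function $\tilde u$, equal to $\Pi_K\mathcal Ea$ in $S$, such that $\|\tilde u\|_1\le C_\lambda\mathcal M(a)$ and*

$$\mathcal F(u-\tilde u)=r_1+\varepsilon^2r_2,\qquad r_1=r_0-\sigma^2(\mathcal N-\mathsf s1_S)\tilde u,\qquad \|r_2\|_{-1}\le C_\lambda\big(\mathsf d(a)+\rho\mathcal M(a)\big). \tag{4.4}$$

*Moreover,*

$$\|a^\varepsilon-a\|_S+\|u-\tilde u\|_1\le C_\lambda\big(\mathsf d(a)+\rho\mathcal M(a)+\|\mathcal F^{-1}r_1\|_1\big). \tag{4.5}$$

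*Proof.* Let $U_0(Z)=e^{Z\mathcal G}$ with $\mathsf s=0$. Let $\chi(Z)$ be a smooth compactly supported function equal to one on $[0,L]$. Extend $a$ by

$$a_+=\chi U_0(Z)\big(a_+(0)-a^{\rm in}\big),\qquad a_-=U_0(Z)\big(a_-(0)+a^{\rm in}\big),\qquad Z<0,$$

$$a_+=U_0(Z-L)a_+(L),\qquad a_-=\chi U_0(Z-L)a_-(L),\qquad Z>L .$$

The components that are not cut off decay exponentially. At $Z=0$, $a_\pm$ jumps by $\pm a^{\rm in}$.

Put $\mathsf S=\partial_X^2+2i\omega\lambda-\ell^{-1}\mathsf s1_S$. For $Z\ne0$,

$$\partial_Za=\dot a+\theta^{-1/2}\nu\mathsf Ma,\qquad \dot a:=\tfrac i2\beta^{-1}\mathsf Sa+h .$$

The term $h$ comes from $\chi'$, and $\|h\|_0\le C\mathsf d(a)$.

Let $v=\mathcal Ea$, which is continuous at $z=0$. We have $\mathcal E(\mathsf Ma)=0$, $\mathcal E(i\beta\mathsf Ma)=-qq^Tv$ and $\varepsilon^2\theta^{-1/2}=\sigma$. Thus $\partial_zv=\mathcal E(i\beta a+\varepsilon^2\dot a)$. A second differentiation gives, in the sense of distributions,

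$$(\partial_z^2+\beta^2+\varepsilon^2\mathsf S+\sigma\nu qq^T)v=\Pi f\,\delta(z)+\varepsilon^2\mathcal E\Big(2i\beta h+\partial_zh+\tfrac i2\beta^{-1}\partial_z(\mathsf Sa)\Big).$$

Take $\tilde u=\Pi_Kv$, apply $\Pi_K$ to this identity, and compare with (4.1) and (4.2). After division by $\varepsilon^2$, the contributions to $r_2$ have the following bounds in $\|\cdot\|_{-1}$.

- The terms with $h$ give $C\mathsf d(a)$.
- The commutator $[\nu,\Pi_K]v=(1-\Pi_K)\nu v-\nu(1-\Pi_K)v$ gives $C\theta^{-1/2}K^{-2}\mathcal M=C\rho\mathcal M$.
- The truncation of the source gives $C\varepsilon^{-1}K^{-4}\le C\rho$, by (2.3).
- The regular part of $\Pi_K\partial_z(\mathsf Sa)$ is $\Pi_K\mathsf S(\varepsilon^2\dot a+\sigma\nu\mathsf Ma)$. It gives $C_\lambda(\varepsilon^2K^2+\sigma)\mathcal M$.
- The Dirac masses of $\partial_z(\mathsf Sa)$ at $Z=0$ and $Z=L$ give $C_\lambda\varepsilon\mathcal M$.
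- The term $\lambda^2\varepsilon^4\tilde u$ gives $C_\lambda\varepsilon^2\mathcal M$.

This proves (4.4), and (4.3) then bounds $\|u-\tilde u\|_1$.

The map from fields to amplitudes in (2.4) is bounded from $H^1$ to $L^2$. It sends $\tilde u$ to $\Pi_Ka+O(\varepsilon^2\dot a)$ in $S$. Also $\|(1-\Pi_K)a\|_S\le K^{-2}\mathcal M$, $K^{-2}\le\rho$ and $\|\mathsf Ou-u\|_1\le C\sigma\|u\|_1$. These estimates give (4.5). ∎

## 5. The forward scattering regime

**Proof of Theorem 3.1.** Let $a$ solve (3.4) with $\mathsf s=0$ and $a(0)=(a^{\rm in},0)$. The $\beta_\alpha$ are distinct, so the nonoscillating part $\mathsf M_0$ of $\mathsf M$ is diagonal. The function $\Lambda a^\circ$ solves (3.4) with $\mathsf M_0$ in place of $\mathsf M$.

Let $\mathsf N(z)$ be a bounded primitive of $\mathsf M-\mathsf M_0$, and put

$$b=\ell\,(a-\sigma\nu\mathsf Na-\Lambda a^\circ).$$

Then $b(0)=0$. Using $\ell\sigma=\theta^{1/2}$, we find

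$$\partial_Zb=\mathcal Gb+\theta^{-1/2}\big(\nu\mathsf M_0b-\nu_\zeta\mathsf Na\big)+\Big(\theta^{1/2}[\mathcal G,\nu\mathsf N]+\nu^2(\mathsf M_0\mathsf N-\mathsf N\mathsf M)\Big)a .$$

The coefficients of $\theta^{-1/2}$ are bounded and centered. The last operator maps $H^2$ to $L^2$ with norm at most $C(1+|\lambda|)$. The group $e^{Z\mathcal G}$ is bounded for $|Z|\le L$, uniformly in $\lambda$.

Apply Lemma A.1(i) to the pair $\big(e^{-Z\mathcal G}a,\ e^{-Z\mathcal G}b/(1+|\lambda|)\big)$ in $H^2\times L^2$. It gives, uniformly in $Z$,

$$\|a(Z)\|_{H^2}=\mathcal O(1),\qquad \|a(Z)-\Lambda a^\circ(Z)\|=\mathcal O(1/\ell).$$

In particular $\mathcal M(a)=\mathcal O(1)$ and $\mathsf d(a)=\mathcal O(1/\ell)$. Since $\sigma^2=\varepsilon^2/\ell$, Lemma 4.1 and (4.3) yield

$$\|\mathcal F(u-\tilde u)\|_{-1}=\mathcal O\big(\varepsilon^2(\ell^{-1}+\rho)\big). \tag{5.1}$$

The first two claims now follow from (4.5) and (4.1).

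For (3.1) we use reciprocity. Let $z_0=Z_0/\varepsilon^2$ and $Q=\mathcal F^{-1}(\psi\phi_j\,\delta(z-z_0))$. The operator $\mathcal F$ is symmetric for the bilinear pairing, so

$$\int\psi\,(u_j-\tilde u_j)|_{z=z_0}\,dX=\varepsilon^{-2}\big\langle\mathcal F(u-\tilde u),Q\big\rangle . \tag{5.2}$$

To bound $Q$, repeat the construction of Lemma 4.1 with the source at $z_0$. Take amplitudes that vanish for $Z<Z_0$ and solve (3.4) on $[Z_0,L]$. Their initial values are $\psi e^{-i\beta_\alpha z_0}/(2i\beta_\alpha)$ for $\alpha=\pm j$, and zero otherwise. Extend them beyond $L$ as before.

By Lemma A.1(i), the resulting approximate solution has norm $\mathcal O(1)$ and residual $\mathcal O(\varepsilon^2)$. Hence $\|Q\|_1=\mathcal O(1)$, and (5.2) is $\mathcal O(\ell^{-1}+\rho)$ by (5.1).

Finally, by (2.3), the trace of $\mathsf Ou-u$ at $z_0$ is at most $C\sigma\big(\|a(Z_0)\|+\varepsilon^{-1}\|u-\tilde u\|_1\big)$. The trace of $\tilde u$ is $\Pi_K\mathcal Ea(Z_0)$. This proves (3.1). ∎

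**Proof of Corollary 3.2.** Let $\tilde\Theta$ be the Laplace transform of $\Theta$, and let $P_\lambda$ solve (2.1). Then

$$P(t)=\frac{e^{-i\omega t}}{2\pi i}\int_{\operatorname{Re}\lambda=1}e^{\lambda\varepsilon^2t}\,\tilde\Theta(\lambda)P_\lambda\,d\lambda .$$

Replacing $P_\lambda$ by $\mathcal E\Lambda a^\circ$ gives the stated sum. The error is controlled by Theorem 3.1 and Minkowski's inequality, because $\tilde\Theta$ decays faster than any polynomial on the line of integration. ∎

**Proof of Theorem 3.3.** By Theorem 3.1 and Hölder's inequality, replacing $a^\varepsilon$ by $\Lambda a^\circ$ costs $C_\lambda(\ell^{-1}+\rho)$. Lemma A.2, with the single frequency $k=0$, replaces $a^\circ$ by $\mathsf a$ at a cost $C_\lambda\theta^{1/2}$. Now use $\rho\le\ell^{-1}+\theta^{1/2}$. At a fixed range, argue in the same way with (3.1). ∎

## 6. The backscattering regime

In this section $\ell$ and $\lambda$ are fixed, and $\mathsf s$ is given by (3.6). The term $r_1$ in (4.4) is now of order $\varepsilon^2$, so it is not negligible in norm. We show that it averages out.

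**Lemma 6.1.** *Let $a$ be a family of random solutions of (3.4), indexed by $\varepsilon$. Suppose that $a$ is tight in $L^2(S)$ and that $\mathcal M(a)$ is tight. Then $\|\mathcal F^{-1}r_1\|_1\to0$ in probability.*

*Proof. Step 1: a criterion.* For a random family $r$, let $\hat r_j(\xi)$ be the Fourier transform of $r_j$ in $(x,z)$. Call $r$ *nonresonant* if, for each $j$, the measure

$$\varepsilon^3\,\mathbb E|\hat r_j(\xi)|^2(1+|\xi|^2)^{-1}d\xi$$

converges weakly to a finite measure that does not charge the circle $|\xi|=\beta_j$. We claim that then $\varepsilon^2\|\mathcal F^{-1}r\|_1\to0$ in mean square.

Split $r=r'+r''$, where $\hat r_j'$ is the part within distance $t$ of that circle. By (4.3), $\varepsilon^2\|\mathcal F^{-1}r'\|_1\le C_\lambda\|r'\|_{-1}$. This is small in mean square as $\varepsilon\to0$ and then $t\to0$.

With $\mathcal F_0=-\nabla^2-\beta^2$, we have $\|\mathcal F-\mathcal F_0\|\le C_\lambda\varepsilon$ and

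$$\mathcal F^{-1}r''=\mathcal F_0^{-1}r''-\mathcal F^{-1}(\mathcal F-\mathcal F_0)\mathcal F_0^{-1}r'' .$$

So $\varepsilon^2\|\mathcal F^{-1}r''\|_1\le C(t,\lambda)\,\varepsilon\|r\|_{-1}$, which proves the claim.

*Step 2: the source term.* Put $\mathsf g=\nu_\zeta/\ell$ and $\mathcal C_1=\partial_z\mathsf g\mathsf E+\mathsf g\mathsf E\partial_z$. In operator norm,

$$\sigma^{-1}\mathcal C-\mathcal C_1\to0,\qquad \mathcal K_\perp^{-1}\to\mathcal K_0^{-1},$$

where $\mathcal K_0=-\nabla^2-\partial_\eta^2-\omega^2$ on the evanescent modes. Let $G$ be the inverse of $-\partial_z^2-\partial_\eta^2-\omega^2$ on these modes.

By dominated convergence, $\varepsilon^{-2}r_0=\varepsilon^{-1}r(\varepsilon x,z)+o(1)$ in $\|\cdot\|_{-1}$. Here

$$r=\ell^{-1/2}\mathcal C_1^*G\big(\Pi^\perp f\,\delta(z)\big),$$

computed with $L=\infty$. This function does not depend on $\varepsilon$, and it has a deterministic bound in $L^2(dX;H^{-1}(dz))$. The limit measure in Step 1 is thus carried by the line $\xi_x=0$ and has a density on it. Hence $\mathcal F^{-1}r_0\to0$.

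*Step 3: deterministic envelopes.* Let $\psi\in C_c^\infty(S)$. Let $n(X,z)$ be a square integrable stationary field with spectral measure $\varrho_n$. For a bounded continuous Fourier multiplier $\mathfrak m$,

$$\mathbb E\|\mathfrak m(D_x,D_z)(\psi n)\|_0^2=\frac1{4\pi^2}\iint\big|\mathfrak m\big(\varepsilon(\kappa+\kappa'),\,k+\varepsilon^2k'\big)\big|^2|\hat\psi(\kappa',k')|^2\,d\kappa'dk'\,\varrho_n(d\kappa,dk).$$

So the mean power spectrum of $\psi n$ converges to a multiple of the $k$-marginal of $\varrho_n$, placed on the line $\xi_x=0$. The same formula, with $\mathfrak m(0,k)$ subtracted in the integrand, shows that

$$\mathfrak m(D_x,D_z)(\psi n)=\psi\,\mathfrak m(0,D_z)n+o(1)$$

in mean square.

Let $v=\psi e^{i\beta_\alpha z}\phi_j$ with $j=|\alpha|$. In operator norm,

$$\mathcal N=\nu^2\mathsf W+\mathsf g^2\mathsf E^T\mathsf E-\mathcal C_1^*\mathcal K_0^{-1}\mathcal C_1+o(1),$$

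and $\vartheta=1$ on the support of $\psi$ for small $\varepsilon$. Apply the preceding observation to the multipliers $\partial_z^i(|\xi|^2+m_l^2-\omega^2)^{-1}$, for $i\le2$ and $l>N$. They are uniformly bounded, and $\sum_l\mathsf D_{lj}^2<\infty$. We obtain

$$(\mathcal N-\mathsf s1_S)v=\psi e^{i\beta_\alpha z}n^0+\partial_z\big(\psi e^{i\beta_\alpha z}n^1\big)+o(1).$$

Here $n^0,n^1$ are stationary square integrable functionals of $\mu$, with values in $\mathbb C^N$.

By mixing, their spectral measures in $z$ have no atoms, except for the one at zero produced by their means. This atom sits at $\xi=(0,\beta_\alpha)$, which is resonant only for the $j$-th component.

We compute the mean of that component. We have

$$\mathcal C_1(e^{i\beta_\alpha z}\phi_j)=(\partial_z\mathsf g+2i\beta_\alpha\mathsf g)e^{i\beta_\alpha z}\mathsf E\phi_j ,$$

and $\mathsf g$ has the even spectral measure $k^2\varrho(dk)$. The three terms of $\mathcal N$ therefore have means that add up to (3.6). Thus $\mathbb E(n^0+i\beta_\alpha n^1)_j=0$, and Step 1 gives $\sigma^2\mathcal F^{-1}(\mathcal N-\mathsf s1_S)v\to0$.

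*Step 4: random envelopes.* The operator $\sigma^2\mathcal F^{-1}(\mathcal N-\mathsf s1_S)$ is uniformly bounded on $H^1(S)$. For $\psi\in C_c^\infty(S;\mathbb C^{2N})$,

$$\|\tilde u-\mathcal E\psi\|_{H^1(S)}\le C\|a-\psi\|_S+o(1)\mathcal M(a).$$

By tightness, with probability close to one, $a$ is close to one of finitely many deterministic $\psi$. Step 3 applies to each of them. ∎

**Proof of Theorem 3.4.** Let $\mathsf c^{(n)}=\sum_{i\le n}t_i\mathsf c^i$, where $t\in\mathbb C^n$ minimizes

$$\mathsf d\Big(\sum_{i\le n} t_i\mathsf c^i\Big)^2+\frac{|t|^2}n .$$

The minimizer is a continuous function of $(\mathsf c^i(L))_{i\le n}$. By Lemma B.1, $\mathsf d(\mathsf c^{(n)})\to0$ almost surely.

Apply the flux identity (B.1) to differences of combinations. It shows that $\mathsf c^{(n)}$ converges in $L^2(S)$, and that any sequence with vanishing defect has the same limit $\mathsf c$. Applying this uniqueness to the union of two families $(e^i)$ shows that $\mathsf c$ does not depend on the family.

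Define $a^{(n)}$ in the same way from the solutions of (3.4) with initial values $e^i$. Apply Lemma A.2 to $n$ copies of (3.4). As $\varepsilon\to0$,

$$\big(a^{(n)},\mathsf d(a^{(n)})\big)\to\big(\mathsf c^{(n)},\mathsf d(\mathsf c^{(n)})\big)\quad\text{in law}.$$

By Lemma A.1(i), $\mathcal M(a^{(n)})$ is tight. So (4.5) and Lemma 6.1 give

$$\|a^\varepsilon-a^{(n)}\|_S\le C_\lambda\mathsf d(a^{(n)})+o(1)\quad\text{in probability}.$$

Let $\varepsilon\to0$ and then $n\to\infty$. ∎

## 7. Optimality of the rate

**Proof of Proposition 3.5(a).** Let $\xi(\zeta)$ be the stationary Markov chain that is resampled at rate one, taking the value $2$ with probability $1/3$ and $-1$ otherwise. Then $\mathbb E\xi=0$ and $\mathbb E\xi^2=\mathbb E\xi^3=2$.

Let $\mu$ be the convolution of $\xi$ with a smooth compactly supported function of integral one. This field is independent of $X$, satisfies the hypotheses of section 2.1, and has $R_0(0)=4$.

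Put $c_1=m_1^2/\beta_1$, $t=ic_1\theta^{1/2}$ and $n=Z/\theta$. Then $a_1^\circ$ is the free paraxial solution multiplied by $\exp(t\int_0^n\nu\,d\zeta)$.

By the Feynman–Kac formula,

$$\mathbb E\exp\Big(t\int_0^n\xi\Big)=e^{n\Gamma(t)}\big(1+O(t^2)\big)+O(e^{-n/2}).$$

The principal eigenvalue $\Gamma$ solves $\mathbb E(1+\Gamma-t\xi)^{-1}=1$, so $\Gamma(t)=2t^2+2t^3+O(t^4)$.

The difference $B=\int_0^n(\nu-\xi)$ is bounded and centered, and depends only on $\xi$ near the endpoints. Removing stretches of length $|t|^{-1/2}$ at both ends of the integral and using mixing gives $\mathbb E[B\exp(t\int_0^n\xi)]=o(1)$. Hence $B$ changes the expectation by $o(t)$, and

$$\mathbb Ea_1^\circ=\big(1-2ic_1^3\theta^{1/2}Z+o(\theta^{1/2})\big)\,\mathbb E\mathsf a_1 ,$$

locally uniformly in $0<Z<L$.

In the stated regime $\ell^{-1}+\rho=o(\theta^{1/2})$, so Theorem 3.1 transfers this discrepancy to $a^\varepsilon$. Since $\mathbb E\mathsf a_1\ne0$, a linear functional detects it. ∎

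**Proof of Proposition 3.5(b).** The first two $\zeta$-derivatives of $R(0,\zeta)$ are integrable, by mixing. Integration by parts and the Riemann–Lebesgue lemma give, as $|k|\to\infty$,

$$R_k(0)=o(k^{-2}),\qquad \int_0^\infty R(0,t)e^{ikt}dt=\frac{iR(0,0)}k+o(1/k).$$

For $N=1$, the nonzero frequencies in (3.5) are $k=\pm2\ell\beta_1$, and $\mathsf s_1=3m_1^2R(0,0)+O(\ell^{-2})$. The off-diagonal noise thus has strength $o(1/\ell)$. The forward drift differs from that of $\Lambda\mathsf a$ by $-i\varkappa/\ell+o(1/\ell)$, where

$$\varkappa=R(0,0)\Big(\frac{3m_1^2}{2\beta_1}+\frac{m_1^4}{2\beta_1^3}\Big)>0 .$$

By Itô's isometry and Gronwall's lemma, the solution of (3.5) that starts from $(a^{\rm in},0)$ equals $e^{-i\varkappa Z/\ell}\Lambda\mathsf a+o(1/\ell)$ in mean square, uniformly in $Z$. Its defect is therefore $o(1/\ell)$. By (B.1), $\mathsf c$ has the same expansion in $L^2(S)$.

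Theorem 3.1 gives uniform integrability. So Theorem 3.4 implies, weakly in $L^2(S)$,

$$\lim_{\varepsilon\to0}\mathbb Ea_1^\varepsilon=\big(1-i\varkappa Z/\ell\big)\Lambda_1\mathbb E\mathsf a_1+o(1/\ell).$$

This proves (b). ∎

## 8. Summary

The exact wave equation has three regimes.

- When $\ell$ is of order $\varepsilon^{-2}$, the modes obey paraxial equations with a correlated potential.
- When $1\ll\ell\ll\varepsilon^{-2}$, they obey the Itô–Schrödinger system of [6], with optimal error $\ell^{-1}+\varepsilon\ell^{1/2}$. The first term reflects a second-order phase shift, and the second reflects the skewness of the boundary.
- When $\ell$ is fixed, they obey the coupled two-point problem (3.5).

We have not proved a limiting absorption principle at a fixed real frequency. Real frequencies are reached through the causal, undamped problem of Corollary 3.2. We also give no rate in Theorem 3.4, and we do not claim that the intermediate term $\rho$ in Theorem 3.1 is optimal.

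## Appendix A. The diffusion approximation

We use a quantitative Hilbert space version of the classical expansion of [13, 14]. In a separable Hilbert space, consider

$$Y'=\big(\theta^{-1/2}\mathcal V(Z)+\mathcal W(Z)\big)Y,\qquad 0\le Z\le L,\quad \theta\le1,$$

with $Y(0)$ deterministic. The operators $\mathcal V(Z),\mathcal W(Z)$ are uniformly bounded and depend on the medium only through $(\mu,\mu_\zeta)(\cdot,Z/\theta)$. We assume $\mathbb E\mathcal V(Z)=0$.

Write $\mathsf d_sG(Y)=DG(Y)\mathcal V(s)Y$. A bar denotes expectation with $Y$ frozen.

We use mixing in its standard form. Suppose that a quantity is centered when the past up to $\zeta$ is frozen, and otherwise depends only on the medium after $\zeta+t$. If it is bounded by a function $M$ of the past, then its expectation is at most $2\varphi(t)\mathbb EM$ in modulus.

**Lemma A.1.** *(i) For even $p$, $\sup_Z\mathbb E\|Y(Z)\|^p\le C\|Y(0)\|^p$.*

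*(ii) If $\mathcal W=0$ and $G$ is smooth, then*

$$\theta^{-1/2}\,\mathbb E\,\mathsf d_ZG(Y(Z))=\theta^{-1}\int_0^Z\mathbb E\,\overline{\mathsf d_s\mathsf d_ZG}(Y(Z))\,ds+O(\theta^{1/2}).$$

*Proof.* Since $\mathbb E\,\mathsf d_ZG(Y(0))=0$,

$$\mathbb E\,\mathsf d_ZG(Y(Z))=\int_0^Z\mathbb E\big[D(\mathsf d_ZG)(Y(s))\,Y'(s)\big]ds . \tag{A.1}$$

The integrand is linear in $\mathcal V(Z)$, and its other factors are determined by the medium up to $s/\theta$. For $G=\|Y\|^p$ it is therefore at most $C\theta^{-1/2}\varphi((Z-s)/\theta)\,\mathbb EG(Y(s))$. Thus

$$\frac d{dZ}\mathbb EG(Y(Z))\le C\sup_{s\le Z}\mathbb EG(Y(s)),$$

and Gronwall's lemma gives (i).

For (ii), the integrand in (A.1) is $\theta^{-1/2}\mathbb E\,\mathsf d_s\mathsf d_ZG(Y(s))$. Put $J=\mathsf d_s\mathsf d_ZG-\overline{\mathsf d_s\mathsf d_ZG}$. Then

$$\mathbb EJ(Y(s))=\theta^{-1/2}\int_0^s\mathbb E\,\mathsf d_rJ(Y(r))\,dr .$$

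Mixing across the gap $(r,s)$ bounds the integrand by $C\varphi((s-r)/\theta)$. Mixing across $(s,Z)$, applied to both terms of $J$, bounds it by $C\varphi((Z-s)/\theta)$. Taking the geometric mean shows that the total contribution of $J$ is at most $C\theta^{1/2}(\int\varphi^{1/2})^2$.

Finally, replacing $Y(s)$ by $Y(Z)$ in the barred term costs

$$C\theta^{-3/2}\int_0^Z(Z-s)\,\varphi\big((Z-s)/\theta\big)\,ds\le C\theta^{1/2}.\qquad∎$$

**Lemma A.2.** *Let $\mathcal G$ be a fixed diagonal operator with entries $ib\,\partial_X^2+c$, where $b$ is real. Let $\sum_k\mathsf M_ke^{ik\zeta}$ be a fixed matrix trigonometric polynomial. Suppose that*

$$\partial_Za=\mathcal Ga+\theta^{-1/2}\nu(X,Z/\theta)\sum_k\mathsf M_ke^{ikZ/\theta}a ,$$

*and that $\mathsf c$ solves (3.5), with the same deterministic initial value in $H^1$. Then, for smooth $F$,*

$$|\mathbb EF(a(L),a)-\mathbb EF(\mathsf c(L),\mathsf c)|\le C\theta^{1/2}.$$

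*The same holds on any interval $[0,Z_0]$ with $Z_0\le L$.*

*Proof.* Let $U(Z)=e^{Z\mathcal G}$ and $y=U(-Z)a$. Put

$$Y(Z)=\big(y(Z),\,y(\min(\cdot,Z))\big)\in L^2(\mathbb R)\times L^2(S).$$

Lemma A.1 applies with $\mathcal W=0$ and

$$\mathcal V(Z)Y=\iota_ZU(-Z)\,\nu\sum_k\mathsf M_ke^{ikZ/\theta}\,U(Z)y,\qquad \iota_Zy=(y,1_{(Z,L)}y).$$

It also bounds the moments of $y$ in $H^1$. We may regard $F$ as a smooth function of $Y(L)$.

The same substitution turns (3.5) into a linear Itô equation with bounded, strongly continuous coefficients [7]. Let $\mathsf Q(Z',Z)$ be its solution map and $\mathcal L_Z$ its generator. Put $\Phi(Z,Y)=\mathbb EF(\mathsf Q(L,Z)Y)$.

The $p$-th moment norms of $(\mathsf Q(Z+h,Z)-1)Y$ are at most $Ch^{1/2}\|Y\|$. Hence $\Phi(Z,\cdot)$ is smooth, uniformly in $Z$. Moreover $D\Phi$ and $D^2\Phi$ are $\frac12$-Hölder in $Z$, with polynomial weights in $Y$.

Itô's formula gives $\partial_Z\Phi+\mathcal L_Z\Phi=0$. The difference to be estimated is therefore

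$$\int_0^L\mathbb E\big[\theta^{-1/2}\mathsf d_Z\Phi-\mathcal L_Z\Phi\big](Z,Y(Z))\,dZ .$$

Apply Lemma A.1(ii) with $G=\Phi(Z,\cdot)$. In the barred term, replace $\iota_s$ and $U(\pm s)$ by their values at $Z$. We have

$$\|\iota_s-\iota_Z\|\le|Z-s|^{1/2},\qquad \|U(h)-1\|_{H^1\to L^2}\le C|h|^{1/2},$$

and mixing supplies the factor $\varphi((Z-s)/\theta)$. So this replacement costs $O(\theta^{1/2})$.

Next remove $\vartheta$, put $s=Z-\theta t$, and extend the integral to $0<t<\infty$. After integration in $Z$, this costs $O(\theta)$.

What remains is a trigonometric polynomial in $Z/\theta$. The nonoscillating part of its $D\Phi$ term has the drift $\mathsf M_\star$. The nonoscillating part of its $D^2\Phi$ term, after symmetrization, has the covariances $R_k$. Together they equal $\mathcal L_Z\Phi$.

Each other term contributes $\int_0^Le^{ikZ/\theta}\Psi(Z)\,dZ$, with $k\ne0$ and $\Psi$ bounded. The Hölder bounds above and the estimate $\|Y'\|\le C\theta^{-1/2}\|Y\|$ give

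$$|\Psi(Z+h)-\Psi(Z)|\le C(h^{1/2}+\theta^{-1/2}h).$$

Shifting the integral by the half period $h=\pi\theta/|k|$ shows that it is $O(\theta^{1/2})$. ∎

## Appendix B. The two-point problem

In this appendix we use the equivalent inner product $\sum_\alpha|\beta_\alpha|\langle a_\alpha,b_\alpha\rangle$, and put $\mathsf J=\operatorname{diag}(\operatorname{sign}\alpha)$. The matrix $\mathsf M(z)$ is $\mathsf J$-skew, meaning that $\mathsf M^*\mathsf J+\mathsf J\mathsf M=0$. Hence $\mathsf M_k^*=-\mathsf J\mathsf M_{-k}\mathsf J$. Also

$$\mathsf M_\star=\sum_k\Big(\tfrac12R_k(0)+i\int_0^\infty R(0,t)\sin kt\,dt\Big)\mathsf M_k\mathsf M_{-k}.$$

The first part is the Stratonovich correction, and the second part is $\mathsf J$-skew. So all Stratonovich coefficients of (3.5) are $\mathsf J$-skew, except for the damping $-\gamma\omega\beta^{-1}$.

Itô's formula and polarization give, for all finite combinations $\mathsf c$ of the $\mathsf c^i$,

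$$2\gamma\omega\int_0^L\big\||\beta|^{-1/2}\mathsf c\big\|^2dZ+\|\mathsf c_+(L)\|^2+\|\mathsf c_-(0)\|^2=\|\mathsf c_+(0)\|^2+\|\mathsf c_-(L)\|^2 . \tag{B.1}$$

**Lemma B.1.** *Almost surely, the vectors $(e^i_+,\mathsf c^i_-(L))$ span a dense subspace of $L^2(\mathbb R;\mathbb C^{2N})$.*

The difficulty is that the noise is unbounded in $X$, so the propagator need not be a bounded operator. We control its commutator with a phase space cutoff in the Schatten norm $\|\cdot\|_{S_4}$. Matrix inequalities are used for Dyson series in a related way in [5].

*Proof. Step 1: the propagator.* Let $\mathsf P$ map $\mathsf c(0)$ to $\mathsf c(L)$. The matrix $\mathsf M_\star$ is diagonal, because the $\beta_\alpha$ are distinct. Thus $\mathsf U(Z)=e^{Z(\mathcal G+\mathsf M_\star)}$ is diagonal, with entries $e^{c_\alpha Z}e^{iZ\partial_X^2/(2\beta_\alpha)}$.

By the spectral representation, $\sum_k\mathsf M_k\mathcal B_k=\int\mathsf G_\kappa\,W(d\kappa,Z)$. Here $W$ is a real white noise over finitely many copies of $\mathbb R$, and $\mathsf G_\kappa$ is a bounded combination of constant matrices times $e^{\pm i\kappa X}$. The control measure of $W$ integrates $1+\kappa^2$, because $\mu_X$ is bounded and mixing.

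Iterating the mild equation gives $\mathsf P=\sum_{r\ge0}I_r$, where

$$I_r=\int_{Z_1<\dots<Z_r<L}\mathsf U(L-Z_r)\mathsf G_{\kappa_r}\cdots\mathsf G_{\kappa_1}\mathsf U(Z_1)\,dW\cdots dW .$$

If $A$ is Hilbert–Schmidt, this series defines $A\mathsf P$ and $\mathsf PA$ as Hilbert–Schmidt random operators.

Reversing the order of integration shows that $\mathsf P^*$ is the propagator of the equation with adjoint coefficients, driven by the reversed Brownian fields. Adjoints of $\mathsf J$-skew operators are $\mathsf J$-skew, and the damping is self-adjoint. So the flux also decreases for that equation. Testing on a countable dense set gives, almost surely,

$$(A\mathsf P)\,\mathsf J\,(A\mathsf P)^*\le A\mathsf JA^* . \tag{B.2}$$

*Step 2: the commutator.* We use two known inequalities, from [4] and [15, Theorem 4.1] respectively:

$$\tfrac12\big(\|A+B\|_{S_4}^2+\|A-B\|_{S_4}^2\big)\le\|A\|_{S_4}^2+3\|B\|_{S_4}^2,$$

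$$\|f_1(X)f_2(D_X)\|_{S_4}\le C\|f_1\|_{L^4}\|f_2\|_{L^4}.$$

Apply the first to the independent symmetric increments of a simple stochastic integral, one at a time. It gives $\mathbb E\|\int\Psi\,dW\|_{S_4}^2\le3\,\mathbb E\int\|\Psi\|_{S_4}^2$ for predictable $\Psi$.

Let $\chi$ be a Gaussian with $\chi(0)=1$, and put $A_n=\chi(X/n^2)\chi(D_X/n)$. The second inequality gives

$$\|[A_n,e^{i\kappa X}]\|_{S_4}\le Cn^{1/2}|\kappa|\,n^{-3/4},\qquad \|[A_n,\partial_X^2]\|_{S_4}\le Cn^{-2}n^{1/2}n^{5/4}.$$

Both bounds are of order $n^{-1/4}$. By Duhamel's formula, so is $\|[A_n,\mathsf U(Z)]\|_{S_4}$.

The integrand of $I_r$ has $2r+1$ factors. The Leibniz rule therefore yields

$$\mathbb E\|[A_n,I_r]\|_{S_4}^2\le\frac{C^{r+1}(2r+1)^2}{r!}\,n^{-1/2}.$$

Summing over $r$, we conclude that $[A_n,\mathsf P]\to0$ in operator norm, almost surely along $n=2^i$.

*Step 3: density.* Fix a realization, and suppose that $(g_+,g_-)$ is orthogonal to all the vectors in the lemma. Put $y_0=(-g_+,0)$ and $y_1=(0,g_-)$. Then $\langle y_1,\mathsf Pe^i\rangle=\langle y_0,e^i\rangle$ for all $i$.

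The map $\mathsf P$ is continuous in mean square. So, outside a null set that does not depend on $g_\pm$, this relation extends to any fixed countable set of vectors. Taking the images under $A_n$ of an orthonormal basis gives $(\mathsf PA_n)^*y_1=A_n^*y_0$. Hence

$$(A_n\mathsf P)^*y_1=A_n^*y_0+[A_n,\mathsf P]^*y_1\longrightarrow y_0 .$$

Now (B.2) gives $\langle\mathsf Jy_0,y_0\rangle\le\langle\mathsf Jy_1,y_1\rangle$, that is, $\|g_+\|^2\le-\|g_-\|^2$. So $g_+=g_-=0$. ∎
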